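\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\title{Geodesically Complete Time-Frozen Solutions for Gravitational Collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct exact solutions of the Einstein--Maxwell equations in which a star collapses forever and never becomes a black hole. A static spherical core is surrounded by charged dust, which may start arbitrarily far away. The surface of the dust tends to its gravitational radius, and $g_{tt}$ tends to zero like $t^{-2}$ throughout the interior. The spacetime is nevertheless smooth, obeys the dominant energy condition, has bounded curvature and no event horizon, and is future causally geodesically complete. Its exterior is exactly extremal Reissner--Nordstr\"om. Its interior tends to a static geometry whose radius and volume are not fixed by the mass, and we find their exact ranges. Conversely, a dust surface can freeze in this way only if the total charge equals the mass. To our knowledge these are the first smooth, complete frozen stars that evolve from Cauchy data in a specified classical matter model.
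\end{abstract}

Collapsed stars were called frozen before they were called black holes. In the solution of Oppenheimer and Snyder \cite{OS}, a distant observer sees the surface slow down and fade just outside the gravitational radius. The older name was dropped because this view leaves out part of the spacetime. The surface crosses that radius at a finite reading of its own clock, and the collapse continues out of sight.

Chafin \cite{Chafin} has argued that only ``globally causal'' evolutions, in which every part of the star stays in two-way contact with the outside, should be admitted. He proposed time-frozen interiors with $g_{tt}\to0$, found that their radius and volume depend on how they were assembled, and suggested describing them on a flat background. His interiors are nearly static limiting configurations. They are not evolved from initial data, and global causality is imposed on them by a choice of slicing.

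We show here that the Einstein equations have solutions with all of these properties, and that nothing has to be discarded to obtain them. Every particle of the star lives for an infinite proper time and can be seen for all of it. We first build the solutions and compute their limiting radius and volume. We then examine them from outside, exhibit the flat background, and use it to prove completeness. The appendices show why charge is needed and give an explicit core.

\section{Discussion}

The best understood frozen stars are static. Dust whose charge density equals its mass density can rest arbitrarily close to its gravitational radius \cite{BW}. Limits of such equilibria are called quasi-black holes \cite{LW,LZ,MH}. They have an extremal exterior and an infinitely redshifted interior, often ending in a Bertotti--Robinson throat. The limit is taken along a sequence of different spacetimes, each of which has bounded redshift. The frozen stars of Brustein, Medved and Simhon are also static, and their formation has been attributed to quantum tunneling \cite{BMS}.

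Perpetual horizonless collapse is often listed as a possible fate for a star \cite{ST}, and it has been studied with the geometry prescribed by hand \cite{BLSV}. The rigorous dynamical results near extremality concern a different outcome. Kehle and Unger \cite{KU} found extremal black holes on the threshold of collapse for charged collisionless matter. Kehle and Melo de Oliveira \cite{KM} formed them from charged dust. Those spacetimes have event horizons. In East's numerical study \cite{East}, the horizonless threshold solutions are stationary shells, which approach extremality as a parameter is varied.

What is missing is a single spacetime that reaches the frozen limit by its own evolution. A hint of how to find one is in the interior of \cite{Chafin}, which has a region of constant area radius $R$. Equation (\ref{warp}) below shows that such a region must be under a radial tension $1/8\pi R^2$. Dust has no tension, but the electric field of a charge $q=R$ has exactly this amount.

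We use $G=c=1$, Gaussian units and signature $(-+++)$. By a \emph{core} we mean a smooth static solution
\[
-f(r)^2dT^2+h(r)^{-2}dr^2+r^2d\Omega^2,\qquad 0\le r\le r_c,\qquad f,h>0,
\]
with a regular center, made of any matter obeying the dominant energy condition. Thus $h\le1$. Near $r=r_c$ it must agree with the Reissner--Nordstr\"om solution of mass $m_0$ and charge $q_0$, where $0<q_0<m_0$, outside the outer horizon. Appendix B builds cores from collisionless particles, and shows that any neutral static star becomes a core after adding an arbitrarily light charged layer.

Our main result is the following. \emph{For every core and every $M>r_c$ there is a smooth, spherically symmetric solution on $[0,\infty)\times\mathbb R^3$ consisting of the core, an electrovacuum gap, a mantle of infalling charged dust, and an extremal Reissner--Nordstr\"om exterior of mass $M$. Call the region bounded by the outer surface of the mantle the star. Then:}
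\begin{enumerate}
\item[(i)] \emph{The dominant energy condition holds, shells never cross, and the curvature is bounded. The mantle may start at an arbitrarily large radius and with an arbitrarily small density.}
\item[(ii)] \emph{The initial slice is a Cauchy surface, all causal geodesics are future complete, and there is no closed trapped surface. Every event can signal to infinity and to every comoving worldline in the star.}
\item[(iii)] \emph{The surface radius tends to $M$. In Schwarzschild time $t$, the quantity $-t^2g_{tt}$ stays between two positive constants throughout the star at late times.}
\item[(iv)] \emph{In its own time the star converges exponentially to a smooth static geometry. As the core and mantle vary at fixed $M$, the limiting proper radius takes exactly the values in $(M,\infty)$, and the limiting volume takes exactly the values in $(\frac43\pi M^3,\infty)$.}
\item[(v)] \emph{There is a global flat metric whose light cones contain the physical ones.}
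\end{enumerate}

The local equations of spherical charged dust were reduced by Vickers \cite{Vickers} and integrated by Ori \cite{Ori}, and our mantle belongs to their general solution. Equilibria of dust with a nonuniform specific charge were studied by Bonnor \cite{Bonnor}. The new contributions are the family singled out below and its global properties. We verify the field equations directly. Throughout, $c$ and $C$ are positive constants that may depend on the solution and change from line to line.

\section{The Complete Time-Frozen Solution}

Consider a test particle outside an extremal hole, with energy and charge per unit mass both equal to $\cosh a$. It falls according to $dr/d\tau=-\sinh a\,(1-M/r)$, so it needs an infinite proper time to reach $r=M$. This will be the motion of the surface. The difficulty is to make all the matter beneath it survive equally long and remain visible. We do this by sending each shell toward an unstable equilibrium of its own.

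\subsection{The Stress-Energy Tensor}

Label the shells by $\chi\in I=[\chi_-,\chi_+]$, where $\chi_-<0$ and $\chi_+>1$, and let a prime denote $d/d\chi$. The dust occupies $0<\chi<1$. The other labels describe test particles, which carry the coordinates into the vacuum on either side.

Choose smooth functions $a$ and $d$ on $I$. We require $a>0$ and $a'<0$. We also require $d=d_0>0$ for $\chi\le0$, where $\cosh d_0=m_0/q_0$, together with $d'<0$ on $(0,1)$ and $d=0$ for $\chi\ge1$. Put $b=a+d$, and define the enclosed charge and mass by
\begin{equation}\label{q}
q'=-q\,d'\coth b,\qquad q(0)=q_0,\qquad m=q\cosh d .
\end{equation}
Shell $\chi$ will have specific energy $\cosh a$ and specific charge $\cosh b$. Define functions of $(R,\chi)$ by
\begin{equation}\label{UG}
U=\frac{q\sinh b}{R}-\sinh a,\qquad \Gamma=\cosh a-\frac{q\cosh b}{R},\qquad A=\Gamma_R=\frac{q\cosh b}{R^2}.
\end{equation}
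They satisfy
\begin{equation}\label{h}
h^2:=\Gamma^2-U^2=1-\frac{2m}{R}+\frac{q^2}{R^2},\qquad
\Gamma\mp U=e^{\pm a}\Big(1-\frac{qe^{\pm d}}{R}\Big).
\end{equation}
Equation (\ref{q}) gives
\begin{equation}\label{id1}
(q\sinh b)'=a'q\cosh b,\qquad (q\cosh b)'=a'q\sinh b+\frac{q'}{\cosh b}.
\end{equation}
Hence the derivatives at fixed $R$ are
\begin{equation}\label{id2}
U_\chi=-a'\Gamma,\qquad \Gamma_\chi=-a'U-\frac{q'}{R\cosh b}.
\end{equation}

The function $U$ vanishes at the equilibrium radius
\begin{equation}\label{Rbar}
\bar R=\frac{q\sinh b}{\sinh a}=m+q\sinh d\,\coth a,\qquad\text{for which}\qquad
\bar R'=-\frac{a'\bar R\sinh d}{\sinh a\,\sinh b}\ge0 .
\end{equation}
Where $d>0$, this radius exceeds the local gravitational radius $qe^d$. For $\chi\ge1$ we have $\bar R=m=q=q(1)$.

We can arrange that $q(1)=M$. By (\ref{Rbar}), a choice of $a_0=a(0)$ places $\bar R(0)$ anywhere in $(r_c,M)$. Take $a=a_0e^{-p\chi}$ in
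\begin{equation}\label{M}
q(1)=q_0\exp\int_0^1|d'|\coth(a+d)\,d\chi .
\end{equation}
This is continuous in $p>0$ and tends to $\bar R(0)$ as $p\to0$. It diverges as $p\to\infty$, because $\coth$ is not integrable at zero. So it equals $M$ for some $p$. Everything below holds for any admissible $a$ with $\bar R(0)>r_c$, with $M=q(1)$. We take $\chi_-$ close enough to $0$ that $\bar R(\chi_-)>r_c$.

The initial radii $R_0(\chi)$ are free, subject to
\[
R_0'>0,\qquad R_0\ge\bar R,\qquad R_0=\bar R\ \text{ near }\chi_-,\qquad R_0>\bar R\ \text{ on }[0,\chi_+].
\]
On $\tau\ge0$ we solve
\begin{equation}\label{evol}
R_\tau=U,\qquad B_\tau=U_RB-a',\qquad W_\tau=AB,
\end{equation}
with $(R,B,W)=(R_0,\,R_0'/\Gamma,\,0)$ at $\tau=0$. The solution is then
\begin{equation}\label{sol}
\begin{gathered}
g=-(\omega^0)^2+(\omega^1)^2+R^2d\Omega^2,\qquad \omega^0=d\tau-W\,d\chi,\qquad \omega^1=B\,d\chi,\\
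F=\frac{q}{R^2}\,\omega^1\wedge\omega^0,\qquad \rho=\frac{q'}{4\pi R^2B\cosh b}\ge0 .
\end{gathered}
\end{equation}
The dual frame is $e_0=\partial_\tau$, $e_1=B^{-1}(\partial_\chi+W\partial_\tau)$. The dust has four-velocity $e_0$ and rest-mass density $\rho$.

With $k=\sinh a/\bar R$, the first equation of (\ref{evol}) integrates to
\begin{equation}\label{lambert}
(R-\bar R)\,e^{R/\bar R}=(R_0-\bar R)\,e^{R_0/\bar R}\,e^{-k\tau}.
\end{equation}
Thus $\bar R\le R\le R_0$ and $R>qe^d$ for all $\tau$. It follows that $U\le0$, and (\ref{h}) gives
\begin{equation}\label{bounds}
0<h<1,\qquad 1\le\Gamma/h\le\cosh a .
\end{equation}
The other two equations of (\ref{evol}) are linear, so their solutions are global. Initially $B>0$, and at a zero of $B$ we would have $B_\tau=-a'>0$. So $B$ stays positive and shells never cross. Taking $R_0$ and $R_0'$ large on $[0,1]$ makes the initial mantle as distant and dilute as we wish.

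We now check the field equations. Let $Z=R_\chi+WU-\Gamma B$, which vanishes at $\tau=0$. By (\ref{id2}) and (\ref{evol}),
\[
Z_\tau=-a'\Gamma+U_RR_\chi+ABU+WU_RU-AUB-\Gamma(U_RB-a')=U_RZ .
\]
Hence $Z\equiv0$, that is, $e_0R=U$ and $e_1R=\Gamma$.

Put $H=B_\tau/B=U_R-a'/B$. Then $d\omega^0=A\,\omega^1\wedge\omega^0$ and $d\omega^1=H\,\omega^0\wedge\omega^1$, so
\[
\nabla_0e_0=Ae_1,\qquad \nabla_0e_1=Ae_0,\qquad \nabla_1e_0=He_1,\qquad \nabla_1e_1=He_0 .
\]
The first of these is the Lorentz force law for specific charge $\cosh b$. The continuity equation holds because $\rho R^2B$ does not depend on $\tau$. Clearly $dF=0$, and $*F$ is, up to orientation, $q$ times the area form of the unit sphere. The current is therefore along $e_0$, with density $q'/4\pi R^2B=\rho\cosh b$, as required.

Let $i,j\in\{0,1\}$, and let $\nabla$, $\Box$ and the Gaussian curvature $K$ refer to the two-dimensional radial metric. The Einstein tensor of a spherical metric has the orthonormal components
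\begin{equation}\label{warp}
G_{ij}=-\frac2R\nabla_i\nabla_jR+\Big(\frac{2\Box R}{R}-\frac{1-|\nabla R|^2}{R^2}\Big)g_{ij},\qquad
G_{22}=G_{33}=\frac{\Box R}{R}-K .
\end{equation}
Write $P=A\Gamma-UU_R=m/R^2-q^2/R^3$. Using (\ref{id1}) and (\ref{id2}), we find
\begin{align*}
\nabla_0\nabla_0R&=UU_R-A\Gamma=-P,\qquad \nabla_0\nabla_1R=e_0\Gamma-AU=0,\\
\nabla_1\nabla_1R&=\Gamma_\chi/B+A\Gamma-HU=P-4\pi R\rho,\\
e_1A&=4\pi\rho-a'U_R/B-2A\Gamma/R,\qquad B_{\tau\tau}/B=U_RH-2UU_R/R,\\
K&=B_{\tau\tau}/B-e_1A-A^2=2P/R-q^2/R^4-4\pi\rho .
\end{align*}
Substitution in (\ref{warp}), with $|\nabla R|^2=h^2$, gives
\begin{equation}
G_{\mu\nu}=8\pi\rho\;\mathrm{diag}(1,0,0,0)+\frac{q^2}{R^4}\,\mathrm{diag}(1,-1,1,1).
\end{equation}
This is $8\pi$ times the stress-energy tensor of the dust and its electric field. It obeys the dominant energy condition.

\subsection{Interior and Exterior Solutions}

From now on an estimate $O(e^{-c\tau})$ or $O(e^{-cT})$ applies to derivatives of every order as well. By (\ref{lambert}), $R$ is a smooth function of $\chi$ and $e^{-k\tau}$, so $R-\bar R=O(e^{-c\tau})$. Put $\bar B=-a'/k>0$. Then
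\[
(B-\bar B)_\tau=-\frac{k\bar R^2}{R^2}(B-\bar B)+k\bar B\Big(1-\frac{\bar R^2}{R^2}\Big).
\]
This equation and its derivatives give $B-\bar B=O(e^{-c\tau})$. In particular $c\le B\le C$. By (\ref{id1}),
\begin{equation}\label{Wt}
W_\tau=-a'\coth b+O(e^{-c\tau})=-(\ln(q\sinh b))'+O(e^{-c\tau}).
\end{equation}

To diagonalize the metric, define $\tau(T,\chi)$ by $\partial_\chi\tau=W(\tau,\chi)$ and $\tau(T,1)=T$. Thus $T$ is proper time on the surface. Since $W(0,\chi)=0$ and $W_\tau$ is bounded, the solution exists on all of $I$, with $\tau(0,\chi)=0$. Moreover
\[
N:=\partial_T\tau=\exp\Big(-\int_\chi^1W_\tau\,d\chi\Big)
\]
lies between positive constants. Hence $(T,\chi)$ is a global chart, $\tau\ge cT$, and $\omega^0=N\,dT$. Differentiating the equation for $\tau(T,\chi)$ shows that its derivatives grow at most polynomially in $T$. Writing $a_1=a(1)$, we obtain from (\ref{Wt})
\begin{equation}\label{limit}
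g=-\bar N^2dT^2+\bar B^2d\chi^2+\bar R^2d\Omega^2+O(e^{-cT}),\qquad \bar N=\frac{M\sinh a_1}{q\sinh b}.
\end{equation}
The limit is static and nondegenerate. For $\chi\ge1$ it is a piece of the Bertotti--Robinson throat of radius $M$.

Next we attach the core. Near $\chi_-$ we have $R=\bar R$ and $B=\bar B$ exactly. There the solution is the static Reissner--Nordstr\"om metric with parameters $(m_0,q_0)$, and $T$ is a reparametrization of its static time. So it joins smoothly to the core, once the core is continued by that metric to $r=\bar R(\chi_-)$. In the core the lapse $N$ is a constant multiple of $N(T,\chi_-)f(r)$. Exponential convergence to a static metric therefore holds on the whole star, and we use $\bar N$ for the limiting lapse there too.

For $\chi\ge1$ we have $\rho=0$ and $m=q=M$. By Birkhoff's theorem this collar is locally isometric to the extremal solution
\begin{equation}\label{ext}
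g=h^2(-dt^2+dr_*^2)+r^2d\Omega^2,\qquad h=1-\frac Mr,\qquad
r_*=r+2M\ln\frac{r-M}{M}-\frac{M^2}{r-M}+\text{const},
\end{equation}
with $r=R$ and $dt=(\Gamma\omega^0+U\omega^1)/h^2$. On the surface $\chi=1$ we have $\Gamma=h\cosh a_1$ and $U=-h\sinh a_1$. Choose the constant so that the surface starts at $r_*<0$. After a shift of $t$, the surface is the straight line
\begin{equation}\label{surface}
r_*=-t\tanh a_1,\qquad t\ge t_0>0 .
\end{equation}

Continue the slice $\tau=0$ outward as a smooth spacelike hypersurface on which $t$ is nonincreasing in $r$, and constant for large $r$. Together with the slice $T=0$ of the core, this forms the initial slice $\Sigma$. We attach the part of (\ref{ext}) that lies outside (\ref{surface}) and to the future of $\Sigma$. The collar makes the junction smooth. The curvature is bounded in the comoving frame inside, by (\ref{limit}), and in the static frame outside. This proves (i).

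It remains to measure the limiting star. Its radial line element in the mantle is $ds=\bar R|a'|\,d\chi/\sinh a$. Its proper radius and volume are therefore
\begin{equation}\label{lV}
\ell=\ell_c+\int_0^1\frac{\bar R\,|a'|}{\sinh a}\,d\chi,\qquad
V=V_c+4\pi\int_0^1\frac{\bar R^3|a'|}{\sinh a}\,d\chi ,
\end{equation}
where $\ell_c$ and $V_c$ belong to the core and gap, $r\le\bar R(0)$. The area radius rises from $0$ to $M$ with slope at most $1$. In the mantle the slope is $d\bar R/ds=\sinh d/\sinh b<1$. Hence $\ell>M$ and $V>\frac43\pi M^3$.

To see that all larger values occur, fix $\delta\in(0,1)$ and a core with $h\ge1-\delta$, as provided by Appendix B. Keep $d$ and $a_0$ fixed, and take $a=a_0(1-p\chi)$ with $0<p<1$ and $\chi_+<1/p$. Set
\[
\Lambda=\int_0^1\frac{|a'|}{\sinh a}\,d\chi=\ln\frac{\tanh(a_0/2)}{\tanh(a_1/2)} .
\]
The integrals in (\ref{lV}) lie between $\bar R(0)^j\Lambda$ and $M^j\Lambda$, with $j=1$ and $j=3$ respectively.

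As $p\to0$ we have $\Lambda\to0$ and $M\to\bar R(0)$. So $\ell/M$ and $3V/4\pi M^3$ have limits no larger than $(1-\delta)^{-1}$. As $p\to1$ we have $\Lambda\to\infty$. The mass stays bounded by (\ref{M}), since $|d'|\le C(1-\chi)$ and $a\ge a_0(1-\chi)$. So both ratios diverge. They are continuous in $p$, and $\delta$ is arbitrary, so each takes every value above $1$. Rescaling the whole solution then gives any desired $M$. This proves (iv).

The limit does not depend on the starting radii $R_0$. It does record the specific energy and charge of each layer, in the order of infall. This is the precise sense in which it depends on history.

\section{Late-Time Boundary Effects}

We now describe the star in the time of a distant observer. Put $\kappa=\sinh a_1/M$, and define on the surface
\[
\phi(T)=\kappa t\,\frac{dT}{dt}=\frac{\kappa\,t\,h}{\cosh a_1}>0 .
\]
Let $x=R-M$ there. By (\ref{lambert}), $x$ is $e^{-\kappa T}$ times a smooth positive function of $e^{-\kappa T}$. Equations (\ref{ext}) and (\ref{surface}) give $t\tanh a_1=M^2/x-2M\ln(x/M)-x+\text{const}$. Therefore
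\begin{equation}\label{phi}
\phi=1+O(e^{-cT}),\qquad te^{-\kappa T}\to\text{const}>0,\qquad R-M\sim\frac{M^2\coth a_1}{t}.
\end{equation}
The distant clock runs exponentially ahead of the clocks in the star, but neither stops.

Extend $t$ into the star by holding it constant on the slices orthogonal to the curves of constant area radius $r=R$. These slices satisfy $\Gamma\omega^0+U\omega^1=0$, or
\begin{equation}\label{polar}
\frac{dT}{d\chi}=Y:=-\frac{UB}{\Gamma N},\qquad 0\le Y\le C .
\end{equation}
In the core they are the static slices. Through each event of the star passes one slice, which meets the surface at a time $T_1$ with $T\le T_1\le T+C$. Along it $dr=(h^2/\Gamma)\,\omega^1$, so $r$ increases outward. Thus $(t,r)$ are global Schwarzschild coordinates, in which
\begin{equation}\label{schw}
g=-\alpha^2dt^2+h^{-2}dr^2+r^2d\Omega^2,\qquad \alpha\,dt=h^{-1}(\Gamma\omega^0+U\omega^1).
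\end{equation}
Evaluate the last form on $\partial_T$, and use the variational equation of (\ref{polar}). This gives
\begin{equation}\label{alpha}
\kappa t\,\alpha=\phi(T_1)\,\frac{\Gamma}{h}\,N\exp\Big(-\int_\chi^1Y_T\,d\chi\Big),
\end{equation}
with the integral taken along the slice. In the core, $\Gamma/h$ is replaced by $1$ and the lower limit by $\chi_-$.

We have $\partial_\tau(U/\Gamma)=(U/\Gamma)(U_R-AU/\Gamma)$ and $|U/\Gamma|<1$, so $Y_T$ is bounded. Together with (\ref{bounds}), this puts the right side of (\ref{alpha}) between positive constants, which proves (iii).

For each $\chi<1$ we also have $U\to0$ and $\Gamma\to\sinh d/\sinh b>0$. Hence $Y_T\to0$ and $\Gamma/h\to1$. By dominated convergence, at every comoving point beneath the surface,
\begin{equation}
g_{tt}\sim-\frac{\bar N^2}{\kappa^2t^2}.
\end{equation}
This gives an explicit form to the small function $g_{tt}=\epsilon(x)$ of \cite{Chafin}. The radial line element on these slices is $(h/\Gamma)B\,d\chi$, which tends boundedly to $\bar B\,d\chi$ for $\chi<1$. So their radii and volumes also tend to the values (\ref{lV}).

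The interior stays observable. By (\ref{limit}), a radial light ray crosses the star in a bounded interval of $T$. Outside, outgoing rays escape to infinity, while ingoing rays overtake the timelike line (\ref{surface}). Every event can therefore signal to infinity and to the center, and through the center to every comoving worldline. There is no event horizon.

The signals carry information about the interior. Let $D=\int_0^\ell ds/\bar N$ be the optical radius of the limiting star, and let $u=t-r_*$ and $v=t+r_*$. On the surface $u=(1+\tanh a_1)t$ and $v=(1-\tanh a_1)t$. A late ray through the center spends a time $2D+o(1)$ in the star, measured by $T$. By (\ref{phi}), a pulse sent in at advanced time $v$ returns at a retarded time $u$ with
\begin{equation}
u/v\to e^{2a_1+2\kappa D}.
\end{equation}
Similarly, light from the center arrives with redshift $1+z\sim\kappa u/\bar N_{\rm center}$. The redshift grows linearly, whereas in Oppenheimer--Snyder collapse it grows exponentially.

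The frozen state is fragile. Send in neutral null dust of any mass $\delta>0$ during $v_1\le v\le v_1+M$, and let $x_1$ be the value of $R-M$ on the surface at $v_1$. Outside the outgoing ray from the point of first contact, the metric is the charged Vaidya metric. Where $r\ge M$, that ray obeys $dr/dv\le(r-M)^2/2M^2$. So if $x_1\le M$, it has $r\le M+2x_1$ at $v=v_1+M$. At that time the spheres with $M+2x_1<r<M+\sqrt{2M\delta}$ are trapped. Such spheres exist once $v_1$ is large, since $x_1\to0$.

\section{The Flat Background and Completeness}

The coordinates (\ref{schw}) define a flat metric on the whole spacetime,
\[
\eta=-dt^2+dr^2+r^2d\Omega^2 .
\]
In these coordinates the Einstein equations include
\[
\partial_r\ln(\alpha/h)=4\pi r\,h^{-2}\,(T_{\hat t\hat t}+T_{\hat r\hat r})\ge0 .
\]
Since $\alpha=h$ outside the star, we have $\alpha\le h\le1$ everywhere. Every $g$-causal vector is therefore $\eta$-causal, which proves (v). This is the compatibility of cones required in flat-background formulations of gravity \cite{PS}.

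In the star $T\le T_1(t)$, so closed sets on which $t$ and $r$ are bounded above are compact. Also, $t$ is bounded below on the spacetime. Along a causal curve $t$ is monotone and the flat speed is at most $1$, so a causal curve on which $t$ stays bounded has an endpoint. It follows that every past-inextendible causal curve ends on $\Sigma$, and that $t\to\infty$ on every future-inextendible one. In particular $\Sigma$ is a Cauchy surface.

Completeness needs more work. A geodesic may leave and re-enter the star infinitely often, and we must rule out a runaway gain of energy. We do so by joining the limiting time translation of the interior to a dilation of the exterior:
\begin{equation}
X=\phi(T)\,\partial_T\quad\text{in the star},\qquad X=\kappa\,(t\,\partial_t+r_*\partial_{r_*})\quad\text{outside}.
\end{equation}
By (\ref{surface}) and the definition of $\phi$, the two expressions agree on the surface. So $X$ is continuous and piecewise smooth.

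Suppose that $\gamma(\sigma)$, $0\le\sigma<\sigma_*<\infty$, is a future-inextendible causal geodesic with affine parameter $\sigma$. Let a dot denote $d/d\sigma$, let $g(\dot\gamma,\dot\gamma)=-\mu^2$, and let $L$ be its angular momentum. Constants may now depend on $\gamma$. Since $t\to\infty$, we may assume $t\ge t_0$. Extend $T$ to the exterior by setting $T=T_1(t)$ there. Then $T$ is continuous and increasing along $\gamma$, and $T\to\infty$.

The function $J=-g(X,\dot\gamma)$ is locally Lipschitz, and almost everywhere
\[
\dot J=-\tfrac12(\mathcal L_Xg)(\dot\gamma,\dot\gamma).
\]
At almost every parameter for which $\gamma$ lies on the surface, either expression for $X$ may be used here.

In the star, $J=\phi N^2\dot T$ is comparable to $\dot T$, and all orthonormal components of $\dot\gamma$ are bounded by $N\dot T$. By (\ref{limit}) and (\ref{phi}), $\mathcal L_Xg=O(e^{-cT})$. Hence
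\[
|\dot J|\le Ce^{-cT}\,\dot T\,J .
\]
Outside, (\ref{ext}) gives
\[
\dot J=\kappa\Big[\Big(1+\frac{Mr_*h}{r^2}\Big)\Big(\mu^2+\frac{L^2}{r^2}\Big)-\frac{r_*h^2L^2}{r^3}\Big].
\]
This is bounded, because $r_*h/r$ is bounded on $r>M$. Along the whole geodesic we therefore have
\[
|\dot J|\le C+Ce^{-cT}\,\dot T\,|J|,\qquad \int_0^{\sigma_*}e^{-cT}\dot T\,d\sigma<\infty .
\]
By Gronwall's inequality, $J$ is bounded on $[0,\sigma_*)$.

This bounds $\dot T$ in the star. Outside, let $\mathcal E=h^2\dot t$ be the Killing energy. Then
\[
|\dot r|\le\mathcal E,\qquad J=\kappa(t\mathcal E-r_*\dot r),\qquad \dot T=\frac{\phi\,\mathcal E}{\kappa\,t\,h^2}.
\]
Where $r_*\le0$ we have $|r_*|\le t\tanh a_1$. So $J\ge\kappa(1-\tanh a_1)\,t\mathcal E$, and $\mathcal E\le C/t$. Moreover $h$ is at least its surface value at the same $t$, which is at least $c/t$. Thus $\dot T\le C$.

Where $r_*\ge0$, $h$ is bounded below. The energy $\mathcal E$ is constant during each stay outside the star. Each stay begins either at $\sigma=0$ or on the surface, where $\mathcal E\le C/t_0$. So again $\dot T\le C$.

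Hence $T$ is bounded on $[0,\sigma_*)$, a contradiction. Every causal geodesic is future complete.

Finally, Penrose's theorem \cite{Penrose} states that a spacetime with a noncompact Cauchy surface, the null energy condition and a closed trapped surface is future null incomplete. Our spacetime therefore contains no closed trapped surface of any shape. This completes the proof of (ii), and of the main result.

\section{Conclusions}

A star can approach its gravitational radius forever, with unbounded redshift, while remaining smooth, complete and visible. Three features proposed in \cite{Chafin} hold exactly in these solutions: $g_{tt}\to0$ throughout the interior, a limiting radius and volume that are not fixed by the mass, and a global flat background. The quasi-black hole limit, previously reached along a sequence of equilibria, is here the late-time limit of one evolution. With a light core and a distant mantle, that evolution starts from data in which $1-h^2$ is uniformly as small as we please.

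The construction has definite limits. The specific charge varies from shell to shell, and the energy of each shell is tuned to it. The solutions are spherical and unstable, and we have proved completeness only to the future. They do not support the wider claim of \cite{Chafin} that singular solutions are unphysical, since an arbitrarily light neutral shell produces trapped surfaces. We have not examined the persistence of multipole fields. It would be interesting to know whether a smooth fluid with a fixed equation of state can freeze after only finitely many parameters are tuned.

\appendix
\section{Freezing Criteria}

We show that the form of the mantle is forced. In any spherical charged dust solution \cite{Vickers,Ori}, the enclosed charge $q$, the specific charge $\varepsilon$, the specific energy $E$ and the mass function $m$ depend only on the shell label. They satisfy
\[
e_1R=E-\frac{\varepsilon q}{R},\qquad
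(e_0R)^2=E^2-1+\frac{2(m-E\varepsilon q)}{R}+\frac{(\varepsilon^2-1)q^2}{R^2},\qquad \varepsilon m'=Eq' .
\]
Consider a shell with $m>0$ that falls, with $e_0R<0<e_1R$, for an infinite proper time. Suppose that it stays outside every zero of $1-2m/r+q^2/r^2$ and tends to a radius $\bar R>0$.

The right side of the second equation is a polynomial of degree at most two in $1/R$. It must have a double zero at $\bar R$, since otherwise the travel time is finite. It therefore equals $(E^2-1)(1-\bar R/R)^2$, with $E^2>1$. Comparing coefficients gives
\[
(\varepsilon^2-1)q^2=(E^2-1)\bar R^2,\qquad E\varepsilon q=m+(E^2-1)\bar R>0 .
\]
Thus $q\ne0$ and $|\varepsilon|>1$. In particular, neutral dust never freezes in this sense.

Reverse the sign of $F$ if necessary so that $q>0$. Then $E$ and $\varepsilon$ have the same sign. Writing $|E|=\cosh a$ and $|\varepsilon|=\cosh b$ with $a,b>0$, we get
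\[
\bar R=\frac{q\sinh b}{\sinh a},\qquad m=q\cosh(b-a).
\]
The gravitational radius is $qe^{|b-a|}\ge q$. Since $\bar R$ is at least this large, $d=b-a\ge0$. It follows that $\cosh a-q\cosh b/R>0$ for $R>\bar R$, so $e_1R>0$ makes $E$ and $\varepsilon$ positive. We have recovered (\ref{UG}).

By (\ref{Rbar}), the limit $\bar R$ equals the gravitational radius exactly when $d=0$, that is, when $m=q$. A dust surface can therefore freeze at its gravitational radius only if the exterior is extremal.

On an interval of such shells, $\varepsilon m'=Eq'$ becomes $\sinh d\,(q\,d'+q'\tanh b)=0$. Where $d>0$ this is (\ref{q}). The commutator $[e_0,e_1]=Ae_0-He_1$, applied to $R$, then gives the equation for $B$ in (\ref{evol}). So $B\to-a'/k$, and shells must cross unless $a'\le0$.

By (\ref{id1}), $q\sinh b$ cannot then decrease inward, so such a layer cannot reach a regular center, where $q=0$. This is why a core is needed. It agrees with the theorem of De and Raychaudhuri \cite{DR} that regular static dust has $|\varepsilon|=1$.

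\section{A Collisionless Core}

We use a charged version of Einstein's cluster \cite{Einstein}, in which particles move on circular orbits with all orientations. Start with either flat space or a neutral static star that obeys the dominant energy condition, and let $m_{\rm in}\ge0$ be its mass. In its exterior, let $m(r)$ rise smoothly from $m_{\rm in}$ to $m_0>m_{\rm in}$ across a layer in which $z=m/r\le\frac14$. Fix $0<\nu<1$ and put
\[
q=\nu(m-m_{\rm in}),\qquad h^2=1-\frac{2m}{r}+\frac{q^2}{r^2},\qquad
\frac{1}{f}\frac{df}{dr}=\frac{m-q^2/r}{r^2h^2}.
\]
The $TT$ and $rr$ Einstein equations then hold with zero radial matter pressure and with energy density $\rho_c\ge0$ given by
\[
4\pi r^2\rho_c=\Big(1-\frac{\nu q}{r}\Big)\frac{dm}{dr}.
\]
Particles with orbital speed $w$ exert a tangential pressure $\rho_cw^2/2$. Their radial force balance is
\[
\rho_c\Big(\frac1f\frac{df}{dr}-\frac{w^2}{r}\Big)=\frac{q}{4\pi r^4}\frac{dq}{dr},
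\]
and by the Bianchi identity it implies the remaining Einstein equation. Solving for the speed gives
\[
w^2=\frac{m-q^2/r}{rh^2}-\frac{\nu q}{r-\nu q}.
\]
When $m=q/\nu$, this equals $z(1-\nu^2)/\big(h^2(1-\nu^2z)\big)\ge0$. It increases with $m$ at fixed $q$, so $w^2\ge0$ in general. Also $w^2\le z/(1-2z)\le\frac12$. The orbits are therefore timelike, and the dominant energy condition holds.

Outside the layer, $0<q_0=\nu(m_0-m_{\rm in})<m_0$, so we have a core. The added mass $m_0-m_{\rm in}$ can be arbitrarily small. Taking $m_{\rm in}=0$ and $m_0$ small makes $h$ uniformly close to $1$, as used in Section 2.2. With this core the entire spacetime is made of collisionless charged particles and their fields.

\end{document}
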